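\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Continuous crystals and foldings]{Continuous crystals and foldings of the Weyl chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Biane, Bougerol and O'Connell that a finite Coxeter group has exactly one closed family of highest weight normal continuous crystals. Existence is obtained by letting the Littelmann operators fold a whole box in the Weyl chamber instead of a single path. Uniqueness is obtained by halving the highest weight. The argument uses only elementary properties of Coxeter groups, and applies unchanged to infinite ones.
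\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
The purpose of this paper is to give an elementary proof of the existence and uniqueness of continuous crystals. These objects were defined by Biane, Bougerol and O'Connell \cite{BBO} as substitutes for Kashiwara's crystals, available for Coxeter groups which preserve no lattice. Their main theorem on them \cite[Theorem 4.14]{BBO} says that, for a finite Coxeter group, \emph{a closed family of highest weight normal continuous crystals exists and is unique}. The difficulty in the existence part is the analogue of Littelmann's independence theorem: the crystal generated by a dominant path depends only on the endpoint of the path \cite[Theorem 4.9]{BBO}.

In \cite{BBO} independence is derived from the braid relations for Pitman transforms \cite{BBO1} and from a study of string parametrizations. That study relies on Littelmann's results for Weyl groups, on the classification of finite Coxeter groups, and on embeddings of $I(m)$, $H_3$, $H_4$ in $A_{m-1}$, $D_6$, $E_8$. A second approach there uses Brownian motion. Uniqueness is proved as in Joseph \cite{Joseph}, by building a limit crystal $B(\infty)$ and embedding it in an infinite tensor product. None of these tools is needed below. Finiteness of the group is not needed either, so we also obtain existence and independence for infinite Coxeter groups, a case left open in \cite{BBO}. We do not discuss the string polytopes or the Duistermaat-Heckman measure.

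The idea is to treat simultaneously all paths from $0$ to $\lambda$ whose increments are dominant. A product of Littelmann operators acts on all of them as composition with one piecewise affine map $\Phi$, and the linear parts of $\Phi$ on the two sides of a crease form a Bruhat cover. This forces the valleys of $\alpha^\vee\circ\Phi$ to be horizontal, so that the minimum of this function along a path cannot change when the path is deformed.

The closest earlier argument is Littelmann's proof in the crystallographic case \cite{Littelmann}, see also \cite{JL}. From it we borrow the use of Bruhat covers, and the principle that a minimum which varies continuously in a discrete set is constant. There the discreteness comes from integrality, which is not available here. Folded paths and saturated Bruhat chains also underlie the alcove model \cite{LP}, where independence is obtained by rank two moves \cite{Lenart}. Piecewise isometric foldings occur in the building-theoretic path model of \cite{KM}, and two-parameter families of paths in \cite{vL}. Our uniqueness proof is inspired by Kashiwara's comparison of crystals with paths through tensor powers \cite{Kashiwara}.

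\subsection{}
Section 2 recalls the definitions and proves uniqueness (theorem \ref{unique}). Section 3 presents the path operators; two computations concerning a single root are postponed to the appendix. In section 4 we introduce foldings and establish their two properties, lemmas \ref{minimum} and \ref{stable}. In section 5 we deduce the independence theorem (theorem \ref{independence}) and the main result (theorem \ref{main}).

\section{Continuous crystals}
Here we fix the notation, which is essentially that of \cite{BBO}, and show that there is at most one closed family.

\subsection{Realizations}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\ell$ be its length function. We fix a realization in a finite dimensional real vector space $V$, with set of simple roots $\Sigma$. Thus the simple reflections act by $s_\alpha x=x-\alpha^\vee(x)\alpha$, with $\alpha^\vee(\alpha)=2$. As usual, if $s_\alpha s_\beta$ has order $p\geq2$, the numbers $\alpha^\vee(\beta)$ and $\beta^\vee(\alpha)$ are both zero or both negative, and their product is $4\cos^2(\pi/p)$ (at least $4$ if $p=\infty$). Put
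$$C=\{x;\ \alpha^\vee(x)>0\text{ for all }\alpha\in\Sigma\},\qquad
\bar C=\{x;\ \alpha^\vee(x)\geq0\text{ for all }\alpha\in\Sigma\},$$
and write $x\leq y$ when $y-x\in\bar C$.

We fix a vector $\rho\in C$ and a linear form $\hgt$ with $\hgt(\alpha)\geq1$ for all $\alpha\in\Sigma$. These exist when the simple coroots and the simple roots are linearly independent. This is automatic if $W$ is finite, since the Cartan matrix is then invertible. For infinite $W$ we assume that they exist; $\rho$ serves only for existence and $\hgt$ only for uniqueness.

\subsection{Normal crystals and tensor products}
All our crystals are normal, so we build normality into the definition.

\begin{definition}
A normal continuous crystal is a set $B$ with maps $\wt:B\to V$, $\eps_\alpha,\varphi_\alpha:B\to[0,\infty)$ and $e_\alpha^r:B\to B\cup\{\zero\}$, for $\alpha\in\Sigma$ and $r\in\R$, subject to the following conditions. First, $\varphi_\alpha=\eps_\alpha+\alpha^\vee\circ\wt$ and $e_\alpha^0$ is the identity. Next, $e^r_\alpha b\neq\zero$ if and only if $-\varphi_\alpha(b)\leq r\leq\eps_\alpha(b)$. Finally, for such $r$, which we call admissible,
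$$\wt(e_\alpha^rb)=\wt(b)+r\alpha,\qquad
\eps_\alpha(e_\alpha^rb)=\eps_\alpha(b)-r,\qquad
e_\alpha^se_\alpha^rb=e_\alpha^{r+s}b\quad(s\in\R).$$
\end{definition}

An isomorphism is a bijection compatible with all these maps. We put $e^r_\alpha\zero=\zero$. A \emph{word} of length $n$ is a product $g=e_{\alpha_n}^{r_n}\cdots e_{\alpha_1}^{r_1}$. It is \emph{lowering} if all $r_i\leq0$, and \emph{raising} if all $r_i\geq0$. The word $g^{-1}=e_{\alpha_1}^{-r_1}\cdots e_{\alpha_n}^{-r_n}$ satisfies $g^{-1}gb=b$ whenever $gb\neq\zero$. The elements $gb\neq\zero$ form the connected component $\langle b\rangle$ of $b$.

The tensor product $B_1\otimes B_2$ is the set $B_1\times B_2$, on which weights add and
\begin{equation}\label{tensor}
\begin{gathered}
\eps_\alpha(b_1\otimes b_2)=\eps_\alpha(b_1)+\sigma^-
=\max\bigl(\eps_\alpha(b_1),\ \eps_\alpha(b_2)-\alpha^\vee(\wt b_1)\bigr),\\
e_\alpha^r(b_1\otimes b_2)=e_\alpha^{r_1}b_1\otimes e_\alpha^{r_2}b_2,\\
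r_1=\max(r,-\sigma)-\sigma^-,\qquad r_2=\min(r,-\sigma)+\sigma^+ .
\end{gathered}
\end{equation}
Here $\sigma=\varphi_\alpha(b_1)-\eps_\alpha(b_2)$, $\sigma^\pm=\max(0,\pm\sigma)$, and a product with a factor $\zero$ is $\zero$.

\subsection{Highest weight crystals}
A crystal has \emph{highest weight} $\lambda$ if all its elements are obtained by lowering words from an element $b_\lambda$ of weight $\lambda$ at which every $\eps_\alpha$ vanishes. This \emph{primitive element} is the only one at which every $\eps_\alpha$ vanishes, because $\eps_\alpha(e_\alpha^rb)>0$ for admissible $r<0$.

\begin{lemma}\label{criterion}
Let $B,B'$ be normal crystals of the same highest weight, with primitive elements $b,b'$. Suppose that $\eps_\alpha(gb)=\eps_\alpha(gb')$ for all $\alpha$ and all words $g$ such that $gb\neq\zero$ and $gb'\neq\zero$. Then $gb\mapsto gb'$ is an isomorphism from $B$ to $B'$.
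\end{lemma}
\begin{proof}
The admissible exponents are determined by $\wt$ and $\eps_\alpha$. Hence, by induction on the length, $gb\neq\zero$ if and only if $gb'\neq\zero$. If $g_1b=g_2b\neq\zero$, then $g_2^{-1}g_1b=b$, so every $\eps_\alpha$ vanishes at $g_2^{-1}g_1b'$. This element is therefore $b'$, and $g_1b'=g_2b'$. Thus the map is well defined, and bijective by symmetry. It clearly respects the structure.
\end{proof}

\subsection{Uniqueness}
A family $B(\lambda)$, $\lambda\in\bar C$, where $B(\lambda)$ has highest weight $\lambda$, is \emph{closed} if for all $\lambda,\mu\in\bar C$ the elements obtained from $b_\lambda\otimes b_\mu$ by lowering words form a crystal isomorphic to $B(\lambda+\mu)$. The isomorphism necessarily sends $b_\lambda\otimes b_\mu$ to $b_{\lambda+\mu}$.

\begin{theorem}\label{unique}
If $B(\lambda)$ and $B'(\lambda)$, $\lambda\in\bar C$, are two closed families of highest weight normal continuous crystals, then $B(\lambda)\simeq B'(\lambda)$ for every $\lambda$.
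\end{theorem}
\begin{proof}
Let $d_n(\lambda)$ be the supremum of $|\eps_\alpha(gb_\lambda)-\eps_\alpha(gb'_\lambda)|$ over all $\alpha$ and all words $g$ of length at most $n$ for which both terms are defined. By lemma \ref{criterion} it suffices to show that $d_n=0$ for all $n$.

Fix a norm on $V$. No weight of $B(\lambda)$ has height greater than $\hgt(\lambda)$. Applying this to $e_\alpha^{\eps_\alpha(b)}b$ gives $\eps_\alpha(b)\leq\hgt(\lambda-\wt b)$. So $\eps_\alpha(b)$ and $\varphi_\alpha(b)$ are at most a constant times $\|\lambda\|+\|\wt b\|$, and an admissible operator multiplies the latter quantity by at most a constant. The same holds in $B'(\lambda)$. Consequently
\begin{equation}\label{bound}
d_n(\lambda)\leq c_n\|\lambda\|,
\end{equation}
where $c_n$ does not depend on $\lambda$.

Clearly $d_0=0$. Assume that $d_{n-1}=0$ on $\bar C$, and let $g$ be a word occurring in the definition of $d_n(\lambda)$. Put $\mu=\lambda/2$ and identify $b_\lambda$ with $b_\mu\otimes b_\mu$ and $b'_\lambda$ with $b'_\mu\otimes b'_\mu$. By (\ref{tensor}),
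$$gb_\lambda=g_1b_\mu\otimes g_2b_\mu,\qquad gb'_\lambda=g_1b'_\mu\otimes g_2b'_\mu$$
for some words $g_1,g_2$ of length at most $n$. These words are the same in the two families. Indeed the splitting of each factor of $g$ is decided by a number $\sigma$ which involves only words of length less than $n$. The formula for $\eps_\alpha$ as a maximum in (\ref{tensor}) now gives $d_n(\lambda)\leq d_n(\lambda/2)$. Iterating this and using (\ref{bound}), we get $d_n=0$.
\end{proof}

\section{Littelmann path operators}
This section collects the properties of the path operators which involve only one root at a time.

\subsection{The crystal of paths}
A \emph{path} is a continuous map $\eta:[0,1]\to V$ with $\eta(0)=0$. It is \emph{dominant} if it stays in $\bar C$. We write $[v]$ for the path $t\mapsto tv$. The concatenation $\eta_1\star\eta_2$ equals $\eta_1(2t)$ for $t\leq1/2$ and $\eta_1(1)+\eta_2(2t-1)$ for $t\geq1/2$.

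Given $\eta$ and $\alpha\in\Sigma$, put $h=\alpha^\vee\circ\eta$ and
$$m^-(t)=\min_{[0,t]}h,\qquad m^+(t)=\min_{[t,1]}h,\qquad m=\min_{[0,1]}h=\min(m^-,m^+).$$

\begin{definition}
Let $\wt(\eta)=\eta(1)$, $\eps_\alpha(\eta)=-m$ and $\varphi_\alpha(\eta)=h(1)-m$. For $-\varphi_\alpha(\eta)\leq r\leq\eps_\alpha(\eta)$ let
\begin{equation}\label{operator}
e_\alpha^r\eta=\eta+(m-k_r)\alpha,\qquad k_r=\min(m^--r,\ m^+),
\end{equation}
and let $e_\alpha^r\eta=\zero$ for all other $r$.
\end{definition}

Observe that $k_r$ is a monotone function of $t$, since
\begin{equation}\label{monotone}
k_r=\min(m^--r,\ m)\ \text{ if } r\geq0,\qquad k_r=\min(m-r,\ m^+)\ \text{ if } r\leq0.
\end{equation}
This also shows that these are the operators of \cite[Definition 3.3]{BBO}. That one formula covers both signs of $r$ was noticed by Chhaibi \cite{Chhaibi}. The next statement is well known \cite{Littelmann,BBO}; for completeness it is checked in the appendix.

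\begin{prop}\label{rankone}
The paths form a normal continuous crystal, and the bijection $\eta_1\otimes\eta_2\mapsto\eta_1\star\eta_2$ is compatible with $\wt$, $\eps_\alpha$ and $e_\alpha^r$.
\end{prop}

\subsection{Equivalent paths}
Write $\eta\sim\eta'$ if some isomorphism from $\langle\eta\rangle$ to $\langle\eta'\rangle$ sends $\eta$ to $\eta'$. If $\theta$ is a continuous nondecreasing map of $[0,1]$ onto itself, then $\eta\mapsto\eta\circ\theta$ is injective and commutes with the operators, so $\eta\sim\eta\circ\theta$. Up to equivalence we may thus omit brackets and factors $[0]$ in concatenations.

\begin{lemma}\label{rules}
Let $\mu\in\bar C$.
\begin{enumerate}[(i)]
\item If $\eta_1\sim\eta_1'$ and $\eta_2\sim\eta_2'$, then $\eta_1\star\eta_2\sim\eta_1'\star\eta_2'$.
\item $[\mu]\star[-\mu]\sim[0]$.
\item $e_\alpha^r(\eta\star[\mu])=(e_\alpha^r\eta)\star[\mu]$ for all $r\geq-\varphi_\alpha(\eta)$, where $\zero\star[\mu]=\zero$.
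\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take the tensor product of the two isomorphisms. The path in (ii) is dominant and ends at $0$, so all its $\eps_\alpha$ and $\varphi_\alpha$ vanish and its component is one point of weight $0$. For (iii), use (\ref{tensor}) with $\sigma=\varphi_\alpha(\eta)\geq0$.
\end{proof}

\section{Foldings}
We now make the operators act on maps defined on a box, and use this to compare all paths with dominant increments and a given endpoint in $C$.

\subsection{Bruhat covers}
We use two textbook facts. The first is the positivity of roots \cite[Proposition 4.2.5]{BB}, applied to the coroot $\alpha^\vee\circ w$: for $v\in C$,
\begin{equation}\label{sign}
\alpha^\vee(wv)>0\ \text{ if }\ell(s_\alpha w)>\ell(w),\qquad
\alpha^\vee(wv)<0\ \text{ if }\ell(s_\alpha w)<\ell(w).
\end{equation}
Write $w'\lessdot w$ if $w'w^{-1}$ is conjugate to an element of $S$ and $\ell(w')=\ell(w)-1$. The second fact is the strong exchange property \cite[Theorem 1.4.3]{BB}: such a $w'$ is obtained from any reduced expression of $w$ by deleting a letter.

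\begin{lemma}\label{coxeter}
Let $s=s_\alpha\in S$.
\begin{enumerate}[(i)]
\item If $w'\lessdot w$ and $\ell(sw)-\ell(w)=\ell(sw')-\ell(w')$, then $sw'\lessdot sw$.
\item If $w'\lessdot w$, $\ell(sw)<\ell(w)$ and $\ell(sw')>\ell(w')$, then $w'=sw$.
\item If $u\in W$ fixes $\ker\alpha^\vee$ pointwise, then $u=1$ or $u=s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) is immediate from the definition. For (ii), take a reduced expression of $w$ starting with $s$. No reduced expression of $w'$ starts with $s$, so the deleted letter is the first one. For (iii), replacing $u$ by $su$ if necessary, assume $\ell(su)>\ell(u)$. The vector $x=\rho+s\rho$ lies in $\ker\alpha^\vee$, and $\beta^\vee(ux)=\beta^\vee(x)>0$ for every simple root $\beta\neq\alpha$. As $x$ is in the closure of $C$, (\ref{sign}) gives $\ell(s_\beta u)>\ell(u)$. No simple reflection shortens $u$, so $u=1$.
\end{proof}

\subsection{Definition of foldings}
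In the rest of this section we fix $\lambda\in C$ and put
$$D=\{x\in V;\ 0\leq x\leq\lambda\},\qquad D^\circ=C\cap(\lambda-C).$$
A \emph{wall} is an affine hyperplane $\{x;\ \alpha^\vee(wx)=c\}$, with $\alpha\in\Sigma$, $w\in W$, $c\in\R$. By (\ref{sign}), vectors of $C$ are transverse to all walls, and a wall through $0$ does not meet $D^\circ$. A finite set of walls cuts $D^\circ$ into open convex \emph{cells}. For two cells we write $P\to P'$ if there is a segment $[a,b]$, with $a\in P$, $b\in P'$ and $b-a\in C$, which meets exactly one of these walls. We call it a \emph{crossing segment}. The two cells then have a common facet in that wall.

\begin{definition}
A folding is a continuous map $\Phi:D\to V$, with $\Phi(0)=0$, for which there are a finite set of walls and a label $w_P\in W$ for each cell $P$, such that

(F1) $\Phi(x)-w_Px$ is constant on $P$;

(F2) if $P\to P'$, then $w_{P'}=w_P$ or $w_{P'}\lessdot w_P$.
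\end{definition}

The identity is a folding, and both conditions persist when more walls are added. If $P\to P'$ and $H$ is the linear hyperplane parallel to the common facet, then continuity of $\Phi$ gives
\begin{equation}\label{agree}
w_Pv=w_{P'}v\qquad\text{for all } v\in H.
\end{equation}

An \emph{increasing curve} is a continuous map $\gamma:[0,1]\to D$ such that $\gamma(s)\leq\gamma(t)$ for $s\leq t$. Call it \emph{generic} if it is polygonal, lies in $D^\circ$, has its edges directed by vectors of $C$, has no vertex or endpoint on a wall of the given set, and has no point on two of them. The successive cells met by such a curve satisfy $P_1\to P_2\to\cdots$.

Every increasing curve is a uniform limit of generic ones. Indeed, take a polygonal interpolation $\gamma$, replace it by $(1-3\delta)\gamma(t)+\delta(1+t)\lambda$ with $\delta>0$ small, and translate by a small vector avoiding finitely many hyperplanes.

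\subsection{Minima along increasing curves}
Let $\Phi$ be a folding, $\alpha\in\Sigma$, and $h=\alpha^\vee\circ\Phi$. By (\ref{sign}), inside a cell $P$ the slope of $h$ in any direction of $C$ is nonzero and has the sign of $\ell(s_\alpha w_P)-\ell(w_P)$.

\begin{lemma}\label{minimum}
For $x\leq y$ in $D$, the minimum of $h$ along an increasing curve from $x$ to $y$ is a number $m(x,y)$ independent of the curve. There is a finite set $K\subset\R$ such that $m(x,y)\in K\cup\{h(x),h(y)\}$ for all $x\leq y$.
\end{lemma}
\begin{proof}
Along a generic curve, the minimum is attained at an endpoint or at a crossing $P\to P'$ where the slope of $h$ changes from negative to positive. At such a crossing $w_{P'}=s_\alpha w_P$, by (F2) and lemma \ref{coxeter} (ii). Then (\ref{agree}) says that $\alpha^\vee(w_Pv)=0$ for $v\in H$, so $h$ is constant on the common facet. Let $K$ be the finite set of these constants. We have
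$$\min h\circ\gamma\in K\cup\{h(\gamma(0)),h(\gamma(1))\}$$
for generic $\gamma$, hence for all increasing $\gamma$ by passing to the limit. The increasing curves from $x$ to $y$ form a convex set. On this set $\min h\circ\gamma$ is continuous and takes finitely many values, so it is constant.
\end{proof}

\subsection{The operators on foldings}
Let $\Pi_\lambda$ be the set of increasing curves from $0$ to $\lambda$. They are dominant paths. By lemma \ref{minimum}, the paths $\Phi\circ\pi$, $\pi\in\Pi_\lambda$, all have the same weight and the same $\eps_\alpha$, hence the same admissible exponents. Let $r$ be one of these, and define, for $x\in D$,
\begin{equation}\label{fold}
\Phi'(x)=\Phi(x)+\bigl(m(0,\lambda)-k(x)\bigr)\alpha,\qquad
k(x)=\min\bigl(m(0,x)-r,\ m(x,\lambda)\bigr).
\end{equation}

\begin{lemma}\label{stable}
The map $\Phi'$ is a folding, and $e_\alpha^r(\Phi\circ\pi)=\Phi'\circ\pi$ for every $\pi\in\Pi_\lambda$.
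\end{lemma}
\begin{proof}
The identity follows from (\ref{operator}) and lemma \ref{minimum}; in particular $\Phi'(0)=0$. The function $k$ is continuous, since the minima can be computed along straight segments.

By lemma \ref{minimum} there is a finite set $K'$ such that $k(x)\in K'\cup\{h(x),h(x)-r\}$ for all $x$. Inside a cell each level set of $h$ lies in a wall. After adding finitely many walls, we may therefore assume that $h$ and $h-r$ take no value of $K'$ in any cell. Since cells are connected, on each cell $P$ either $k$ or $k-h$ is constant. In the first case $\Phi'-\Phi$ is constant on $P$, and we keep the label $w_P$. In the second case $\Phi'-s_\alpha\Phi$ is constant on $P$; we say that $P$ is \emph{reflected} and give it the label $s_\alpha w_P$. This proves (F1).

To prove (F2), let $P\to P'$, with crossing segment $[a,b]$. There is nothing to check if neither cell is reflected.

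\emph{Both cells are reflected.} Then $k-h$ is constant on $[a,b]$. This segment is part of a curve of $\Pi_\lambda$, so $k$ is monotone on it by (\ref{monotone}). The slopes of $h$ in $P$ and $P'$ therefore have the same sign. Either the labels are equal or lemma \ref{coxeter} (i) applies.

\emph{Exactly one cell is reflected.} On the common facet $k$ and $k-h$ are both constant, hence so is $h$. This means that $w_PH=\ker\alpha^\vee$. By (\ref{agree}) and lemma \ref{coxeter} (iii), $w_{P'}$ is $s_\alpha w_P$ or $w_P$. In the first case the new labels are equal. In the second case the new labels are $w_P$ and $s_\alpha w_P$ in some order, and we must show that $P$ receives the longer one. Now $h$ is affine on $[a,b]$, so for $x$ on this segment
$$m(0,x)=\min\bigl(m(0,a),h(x)\bigr),\qquad m(x,\lambda)=\min\bigl(h(x),m(b,\lambda)\bigr).$$
Thus $k$ is concave on $[a,b]$, and $\alpha^\vee\circ\Phi'=h+2m(0,\lambda)-2k$ is convex there. Its slopes in $P$ and $P'$ are opposite and nonzero, so the negative one occurs in $P$. By (\ref{sign}), $P$ has the longer label.
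\end{proof}

\begin{example}
In type $A_2$, put $x_i=\alpha_i^\vee(x)$ and let $0<a<b$ be small. The word $e_{\alpha_2}^{-b}e_{\alpha_1}^{-a}$ turns the identity into a folding with four regions. Where $x_1<a$, the label drops from $s_2s_1$ to $s_1$ across $x_1+x_2=b$. Where $x_1>a$, it drops from $s_2$ to $1$ across $x_2=b-a$. These two creases form a broken line which every curve of $\Pi_\lambda$ meets, and along which $\alpha_2^\vee\circ\Phi$ equals its minimum $-b$.
\end{example}

\begin{prop}\label{increasing}
Let $\lambda\in C$. For $\pi\in\Pi_\lambda$, the component $\langle\pi\rangle$ is a highest weight crystal with primitive element $\pi$. Any two paths of $\Pi_\lambda$ are equivalent.
\end{prop}
\begin{proof}
Let $g$ be a word. Starting from the identity folding and applying lemma \ref{stable} repeatedly, we see that either $g\pi=\zero$ for all $\pi\in\Pi_\lambda$, or there is a folding $\Phi$ such that $g\pi=\Phi\circ\pi$ for all $\pi\in\Pi_\lambda$. In the latter case $\eps_\alpha(g\pi)$ does not depend on $\pi$, by lemma \ref{minimum}. In view of lemma \ref{criterion}, it remains to find a raising word $u$ with $u(\Phi\circ\pi)=\pi$, for then $g\pi=u^{-1}\pi$ and $u^{-1}$ is lowering.

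As no wall through $0$ meets $D^\circ$, the points of $D^\circ$ near $0$ lie in a single cell $P_0$. Let $w$ be its label. We use induction on $\ell(w)$. Every cell is reached from $P_0$ by a generic segment, so by (F2) no label is longer than $w$. If $w=1$, all labels are $1$ and $\Phi$ is the identity.

Otherwise choose $\alpha$ with $\ell(s_\alpha w)<\ell(w)$. For $x\in P_0$ we have $\Phi(x)=wx$ and $m(0,x)=h(x)<0$. Take $r=-m(0,\lambda)>0$ in (\ref{fold}). Then $k=h+m(0,\lambda)$ on $P_0$, so the label of $\Phi'$ near $0$ is $s_\alpha w$, and the induction hypothesis applies to $\Phi'$.
\end{proof}

\section{Independence and closed crystals}
We pass to arbitrary dominant paths by approximating them with zigzags, and then conclude.

\begin{theorem}\label{independence}
Let $\pi$ be a dominant path and $\lambda=\pi(1)$. Then $\langle\pi\rangle$ is a highest weight crystal with primitive element $\pi$, and $\pi\sim[\lambda]$.
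\end{theorem}
\begin{proof}
First step: straight paths. Let $\eta=g[\lambda]\neq\zero$. By lemma \ref{rules} (iii), $\eta\star[\rho]=g([\lambda]\star[\rho])$. Since $\lambda+\rho\in C$ and $[\lambda]\star[\rho]\in\Pi_{\lambda+\rho}$, proposition \ref{increasing} provides a raising word $u$ which sends $\eta\star[\rho]$ to $[\lambda]\star[\rho]$. By lemma \ref{rules} (iii) again, $u\eta=[\lambda]$. So $\langle[\lambda]\rangle$ has highest weight $\lambda$.

Second step: zigzags. For $n\geq1$ put $\nu_j=\pi(j/n)\in\bar C$. By uniform continuity there are $\delta_n>0$, tending to $0$, such that $\mu_j=\nu_j+\delta_n\rho-\nu_{j+1}$ lies in $\bar C$ for $0\leq j<n$. The path
$$\pi_n=[\delta_n\rho]\star[-\mu_0]\star\cdots\star[\delta_n\rho]\star[-\mu_{n-1}],$$
with each segment run in time $1/(2n)$, passes through $\nu_j$ at time $j/n$, and $\pi_n\to\pi$ uniformly. The paths $[\nu_j]\star[\delta_n\rho]$ and $[\nu_{j+1}]\star[\mu_j]$ are increasing and end at the same point of $C$. By proposition \ref{increasing} and lemma \ref{rules} (i), (ii),
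$$[\nu_j]\star[\delta_n\rho]\star[-\mu_j]\ \sim\ [\nu_{j+1}]\star[\mu_j]\star[-\mu_j]\ \sim\ [\nu_{j+1}].$$
Using this for $j=0,\ldots,n-1$ gives $\pi_n\sim[\lambda]$.

Third step: the limit. The functions $\eps_\alpha,\varphi_\alpha$ and formula (\ref{operator}) are continuous for uniform convergence. By induction on the length of a word $g$, it follows that $g\pi\neq\zero$ if and only if $g[\lambda]\neq\zero$, and that in this case
$$g\pi=\lim g\pi_n,\qquad \eps_\alpha(g\pi)=\lim\eps_\alpha(g\pi_n)=\eps_\alpha(g[\lambda]).$$
For such $g$, the first step gives a lowering word $f$ with $g[\lambda]=f[\lambda]$. Then $g\pi_n=f\pi_n$ for all $n$, whence $g\pi=f\pi$. Thus $\langle\pi\rangle$ has highest weight $\lambda$, and $\pi\sim[\lambda]$ by lemma \ref{criterion}.
\end{proof}

\begin{theorem}\label{main}
For every Coxeter system realized as in section 2.1, and in particular for every finite Coxeter group, there is a closed family $B(\lambda)$, $\lambda\in\bar C$, of highest weight normal continuous crystals, and it is unique up to isomorphism.
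\end{theorem}
\begin{proof}
Let $B(\lambda)=\langle[\lambda]\rangle$, a normal crystal of highest weight $\lambda$. Concatenation identifies the component of $[\lambda]\otimes[\mu]$ with that of the dominant path $[\lambda]\star[\mu]$. By theorem \ref{independence}, this component is generated from $[\lambda]\star[\mu]$ by lowering words and is isomorphic to $B(\lambda+\mu)$. So the family is closed. Uniqueness is theorem \ref{unique}.
\end{proof}

\begin{rem}
For finite $W$, the components $\langle\pi\rangle$ are the Littelmann modules $L_\pi$ of \cite[Section 3.5]{BBO}, so theorem \ref{independence} contains \cite[Theorem 4.9]{BBO}. For an integral Cartan matrix, keeping only the operators $e_\alpha^{\pm1}$ gives back the isomorphism theorem of \cite{Littelmann}.
\end{rem}

\section{Appendix}
We verify proposition \ref{rankone}. The root $\alpha$ is fixed and omitted from the notation.

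\subsection{The crystal axioms}
Let $r$ be admissible for $\eta$. Then $k_r(0)=m$ and $k_r(1)=m-r$, so $e^r\eta$ is a path of weight $\eta(1)+r\alpha$. Also $k_0=m$, so $e^0\eta=\eta$. Mark with a tilde the quantities attached to $e^r\eta$; thus $\tilde h=h+2(m-k_r)$. We claim that
\begin{equation}\label{newmin}
\tilde m^-=m^-+m-k_r,\qquad \tilde m^+=m^++m-k_r+r.
\end{equation}
These formulas give $\tilde m=m+r$ and $\tilde m-\tilde k_s=k_r-k_{r+s}$. Hence $\eps(e^r\eta)=\eps(\eta)-r$, the exponent $s$ is admissible for $e^r\eta$ exactly when $r+s$ is admissible for $\eta$, and $e^se^r\eta=e^{r+s}\eta$.

Replacing $\eta(t)$ by $\eta(1-t)-\eta(1)$ exchanges $e^r$ with $e^{-r}$, and exchanges the two formulas (\ref{newmin}). So assume $r\leq0$, in which case $k_r=\min(m-r,m^+)$ is nondecreasing. Let $t_0\leq t_1$ be the last times at which $h$ equals $m$ and $m-r$ respectively. On $[0,t_0]$ we have $k_r=m$ and $\tilde h=h$, which proves the first formula there. On $[t_1,1]$ we have $k_r=m-r$ and $\tilde h=h+2r$, which proves the second formula there. Moreover
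$$\tilde h\geq2m-k_r\geq m+r,$$
and the first inequality is an equality wherever $h=k_r$. For $t\geq t_0$, this happens at the first time in $[t_0,t]$ at which $k_r$ takes the value $k_r(t)$. Hence $\tilde m^-(t)=2m-k_r(t)$, while $m^-(t)=m$. For $t\leq t_1$ we get $\tilde m^+(t)=\tilde h(t_1)=m+r$, while $m^+(t)=k_r(t)$. This proves (\ref{newmin}).

\subsection{Concatenation}
Let $\eta=\eta_1\star\eta_2$. We use indices $1,2$ for the quantities attached to $\eta_1,\eta_2$, and take $\sigma,r_1,r_2$ from (\ref{tensor}). Since $h_1(1)+m_2=m_1+\sigma$, we have $\eps=\eps_1+\sigma^-$, and therefore $\varphi=\varphi_2+\sigma^+$. The inequalities $r_1\geq-\sigma^+\geq-\varphi_1$ and $r_2\leq\sigma^-\leq\eps_2$ always hold. Furthermore $r_1\leq\eps_1$ is equivalent to $r\leq\eps$, and $r_2\geq-\varphi_2$ to $r\geq-\varphi$. So $r$ is admissible exactly when both $r_1$ and $r_2$ are.

Suppose that this is the case, and recall that $m_i=\min(m_i^-,m_i^+)$. On the first half of $[0,1]$, after rescaling time,
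$$k_r=\min(m_1^--r,\ m_1^+,\ m_1+\sigma)=\min(m_1^--r_1,\ m_1^+)-\sigma^-.$$
On the second half, since $r_2=r+\sigma^+-(r+\sigma)^+$,
\begin{align*}
k_r-h_1(1)&=\min(m_2-\sigma-r,\ m_2^--r,\ m_2^+)\\
&=\min(m_2^--r_2,\ m_2^+)-(r+\sigma)^+.
\end{align*}
By (\ref{operator}), the paths $e^r\eta$ and $e^{r_1}\eta_1\star e^{r_2}\eta_2$ have the same increments on each half, so they are equal. \qed

\end{document}
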